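# Domain Walls in Strongly Repulsive Two-Component Condensates with Many Vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the ground state of a trapped two-component Bose gas in the lowest Landau level when the repulsion between the species is strong. No lattice ansatz is made, and the populations are arbitrary. The interlaced lattice of Mueller and Ho gives way to two separate domains. As $\alpha=g_{12}/\sqrt{g_1g_2}\to\infty$, the line tension of the wall between them is asymptotic to the local pressure times $d\sqrt{\ln\alpha}$, where $d$ is the oscillator length. In the same limit the wall becomes a straight chord of the cloud. We prove matching upper and lower bounds on the energy, and allow unequal masses.

---

Rotating mixtures of two hyperfine states form interlaced vortex lattices [1]. The standard theory of these lattices is due to Mueller and Ho [2]. They placed two identical Bravais lattices in the lowest Landau level and minimized over the cell shape and the relative displacement. As $\alpha$ grows they found triangular, rhombic, square and rectangular cells. Luo and Wei have recently proved this phase diagram within the same class of states [3]. For one component the lattice assumption is no longer needed. Di Fratta and Slastikov [4] and Cheng [5] used the Gaussian minorant of Ref. [6] to show that the triangular lattice has the least Abrikosov ratio of all states,
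$$\beta=1.159595\ldots$$

The immiscible side is less well understood. In Ref. [2] the rectangular phase continues for all large $\alpha$, in the form of ever sharper stripes. Simulations of the full Gross–Pitaevskii equations show stripes, vortex sheets and separated lattices [7,8]. Without rotation, the segregated ground state is known to solve a weighted isoperimetric problem, with walls one healing length thick [9]. That theory does not apply in the lowest Landau level, where the kinetic energy is frozen and an analytic wavefunction cannot vanish on an open set. The purpose of this paper is to solve the strong-coupling problem in this regime, among all states.

The feature that controls the answer is that a bounded lowest-Landau-level density cannot fall off along an edge faster than $e^{-2r^2/d^2}$. To keep their overlap below $1/\alpha$, the two species must therefore leave an almost empty channel between them. Its optimal width is
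$$
w=\sqrt{\tfrac12(d_1^2+d_2^2)\ln\alpha},\tag{1}
$$
which is $d\sqrt{\ln\alpha}$ for equal masses. We show that no arrangement of vortices gives a cheaper wall to leading order, and we then find the shape of the wall.

**The mean-field quantum Hall regime:** We work in the plane normal to the rotation axis, with complex coordinate $z$. Each condensate $\Psi_i$ is an entire function times $e^{-|z|^2/2d_i^2}$. Up to a constant, the energy in the rotating frame is [2]
$$
\int\sum_i\Big(\gamma_i|z|^2|\Psi_i|^2+\tfrac12g_i|\Psi_i|^4\Big)+g_{12}|\Psi_1\Psi_2|^2 ,
$$
where $\gamma_i=\hbar(\omega_i-\Omega)/d_i^2>0$ is the residual confinement. We assume $\gamma_1/\sqrt{g_1}=\gamma_2/\sqrt{g_2}$, so that the trap does not push either species to the center. This includes the symmetric mixture of Ref. [2].

Put $\rho_i=|\psi_i|^2=\sqrt{g_i}|\Psi_i|^2/n_0$. Define $n_0$ and the Thomas–Fermi radius $L$ by $\gamma_i/\sqrt{g_i}=\beta n_0/L^2$ and $\sum_i\sqrt{g_i}N_i=\pi n_0L^2/2$. In units of $n_0^2/2$ the energy is
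$$
\mathcal E=\int\rho_1^2+\rho_2^2+2\alpha\rho_1\rho_2+2\beta\frac{|z|^2}{L^2}(\rho_1+\rho_2).
$$
The constraints are
$$
\int\rho_1=\tfrac12x\pi L^2,\qquad \int\rho_2=\tfrac12(1-x)\pi L^2,\qquad x=\frac{\sqrt{g_1}N_1}{\sqrt{g_1}N_1+\sqrt{g_2}N_2}.
$$
With $p=1-|z|^2/L^2$ and $p_\pm=\max(\pm p,0)$, the excess over the Thomas–Fermi energy is
$$
F\equiv\mathcal E-\tfrac23\pi\beta L^2=\int\rho_1^2+\rho_2^2+2\alpha\rho_1\rho_2-2\beta p(\rho_1+\rho_2)+\beta p_+^2 .\tag{2}
$$
The local pressure is $\beta p_+^2$. For a subset $S$ of the unit disc, where we put $L=1$ in $p$, let
$$
P(S)=\int_{\partial S}p^2\,ds,\qquad I(x)=\min\Big\{P(S):\int_Sp=\tfrac12x\pi\Big\}.\tag{3}
$$

We take $L\to\infty$ first and $\alpha\to\infty$ afterwards, with $d_1$, $d_2$ and $0<x<1$ fixed. Constants $C,c>0$ never depend on $\alpha$ or $L$. Subscripts show their dependence on auxiliary parameters.

**A bound for one species:** It is convenient to replace $p_+$ by a positive, slowly varying profile. Let $q$ be the convolution of $p_+$ with the probability density proportional to $(1+|z|^2/s^2)^{-3}$, where $s=L^{1/4}$. Directly from this definition,
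$$
\begin{gathered}
0<q\le1,\qquad q\ge p-Cs^2/L^2,\qquad \textstyle\int q^2\le\int p_+^2,\\
|\nabla q|\le Cq/s,\qquad|\nabla^2q|\le Cq/s^2,\qquad q(z+y)\le C(1+|y|/s)^6q(z),\\
\|\nabla q\|_1\le CL,\qquad\|\nabla q\|_2+\|\Delta q^2\|_1\le C .
\end{gathered}\tag{4}
$$
Also $q-p_+\to0$ uniformly. We write $|A|=\int_Aq^2$ for the weighted area of a set.

Let $\varphi$ be a smooth radial probability density supported in the unit disc. For a nonzero square-integrable state with density $\rho$ and oscillator length $d$, define
$$
u=\ln(\rho/q),\qquad v=\varphi*u .
$$
The logarithm of the modulus of an entire function is subharmonic. Hence
$$
-\Delta u,\ -\Delta v\le 4/d^2+C/s^2,\qquad u\le v+C .\tag{5}
$$
Given a depth $\ell>1$, define
$$
V=\{v>-\ell\},\qquad m=\min\Big\{1,\frac{(v+\ell)_+}{\ell-\sqrt\ell}\Big\},\qquad G=\int\rho^2-\beta(2q\rho-q^2)1_V .
$$
Thus $G$ charges the species the full pressure on all of $V$, including the region covered only by its tail. The function $m$ falls from one to zero across that tail.

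In the Appendix we prove the following. *Let $\varepsilon>0$ be small, let $\ell$ be large depending on $\varepsilon$, and let $L$ be large depending on both. Then every state satisfies*
$$
G+CL\ge(1-C\varepsilon)\,\beta d\sqrt{\ell/2}\int q^2|\nabla m| ,\tag{6}
$$
$$
\|b*(\rho-mq)\|_2^2+\int q^2m(1-m)\le C(G+CL),\tag{7}
$$
*where $b$ is a fixed Schwartz function of unit integral.*

**Lower bound on the energy:** Apply these definitions to each species, with depths
$$
\ell_i=\frac{d_i^2}{d_1^2+d_2^2}\ln\frac\alpha4 .
$$
Jensen's inequality gives $e^{v_1+v_2}\le\varphi*(\rho_1\rho_2/q^2)$. For large $L$ it follows that
$$
\int q^2e^{v_1+v_2}\le2\int\rho_1\rho_2 .\tag{8}
$$
For large $\alpha$ we also have, at every point,
$$
\beta q^2+\frac\alpha2q^2e^{v_1+v_2}\ge\sum_i\big(\beta q^21_{V_i}+2\beta q\rho_i1_{V_i^c}\big).\tag{9}
$$
To check this, recall from Eq. (5) that $\rho_i\le Cqe^{v_i}$, and distinguish three cases.

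- In $V_1\cap V_2$ we have $\frac\alpha2e^{v_1+v_2}\ge2>\beta$.
- In $V_2\setminus V_1$ we have $\frac\alpha2e^{v_1+v_2}\ge2e^{\ell_1}e^{v_1}\ge2\beta\rho_1/q$, and similarly with the species exchanged.
- Outside both sets, $2(\rho_1+\rho_2)\le q$.

By Eq. (4), $q-p\ge p_--Cs^2/L^2$. Replace $p$ by $q$ in Eq. (2), and spend half of the interspecies energy on Eqs. (8) and (9). This gives
$$
F\ge G_1+G_2+\alpha\int\rho_1\rho_2+2\beta\int p_-(\rho_1+\rho_2)-CL .\tag{10}
$$

Now fix a large $\alpha$ and consider states with $F=O(L)$ as $L\to\infty$. Since $G_i\ge-CL$, every term in Eq. (10) is $O(L)$.

By Eq. (6), the rescaled functions $m_i(Ly)$ have bounded variation on compact subsets of the unit disc, uniformly in $L$. A subsequence therefore converges in $L^1$. By Eq. (7) the limits are indicator functions $1_{S_i}$. These sets are disjoint, because Eq. (8) gives $|V_1\cap V_2|\le\frac\alpha2\int\rho_1\rho_2=O(L)$.

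Next, let $t$ be a smooth test function of compact support and put $t_L(z)=t(z/L)$. Convolution with $b$ changes $t_L$ by $O(1/L)$, so Eq. (7) gives $\int t_L(\rho_i-m_iq)=O(L^{3/2})$. Thus $\rho_i(Ly)\to p\,1_{S_i}$ weakly. The term containing $p_-$ in Eq. (10) prevents mass from escaping to infinity. The constraints therefore pass to the limit, so $S_2$ is the complement of $S=S_1$, and $S$ is admissible in Eq. (3).

Finally, $\sum_id_i\sqrt{\ell_i/2}\ge(1-\varepsilon)w$ for large $\alpha$. Lower semicontinuity of the perimeter gives, along the subsequence,
$$
\liminf_{L\to\infty}F/L\ge(1-C\varepsilon)\,\beta w\,P(S)-C .\tag{11}
$$

**A trial state:** Projecting a sharply truncated lattice onto the lowest Landau level does not give tails that are short enough. We use Hörmander's estimate instead [10]. Let $\mathcal D=\partial_{\bar z}+z/2d^2$, whose kernel is the lowest Landau level. *If $\Delta(|z|^2/d^2+2U)\ge\mu>0$ as a distribution, then $\mathcal Df=g$ has a solution with*
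$$
\int|f|^2e^{-2U}\le\frac4\mu\int|g|^2e^{-2U}.\tag{12}
$$

Fix a small $\eta>0$. Choose a smooth admissible set $S$, compactly contained in the unit disc, with $P(S)\le I(x)+\eta$. Such a set exists by the usual smoothing of sets of finite perimeter, since truncation at radius $1-\delta$ adds only $O(\delta^2)$ to $P$.

Put $w'=4+w/\sqrt{1-\eta}$. Remove from the plane all points within $w'/2$ of the boundary of $LS$. Let $A_1$ and $A_2$ be what remains inside and outside $LS$, and let $r_i$ be the distance to $A_i$. Then $r_1+r_2\ge w'$ everywhere.

Let $\vartheta_i$ be a triangular vortex lattice for species $i$, with cell averages $\langle|\vartheta_i|^2\rangle=1$ and $\langle|\vartheta_i|^4\rangle=\beta$. We take
$$
\psi_i=a_i\vartheta_i-f_i,\qquad a_i=\varphi*(1_{A_i}\sqrt{p_+}),\qquad \mathcal Df_i=(\partial_{\bar z}a_i)\vartheta_i .
$$
Use a partition of unity to cut the source $(\partial_{\bar z}a_i)\vartheta_i$ into pieces supported in unit discs about the points $z_n$ of a grid. Their supremum norms $c_n$ satisfy $c_n\le C$ and $\sum_nc_n\le C_SL$.

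We solve for each piece with its own exponentially localized weight, a standard device [11]:
$$
U=-(1-\eta)\frac{\min(r_i,w')^2}{d_i^2}-\delta\sqrt{1+|z-z_n|^2},\qquad\delta=\frac\eta{4d_i^2}.
$$
For $r_i<w'$ we have $\Delta r_i^2\le2+o(1)$ as $L\to\infty$. The kink at $r_i=w'$ contributes positively to $\Delta U$. Hence Eq. (12) applies with $\mu=\eta/d_i^2$.

The Cauchy formula bounds $|f(z)|$ by a constant times the sum of the $L^2$ norm of $f$ and the supremum of $|\mathcal Df|$ on the unit disc about $z$. Summing over the pieces, we obtain
$$
|f_i(z)|\le C_\eta\,\Gamma_i(z)\sum_nc_ne^{-\delta|z-z_n|},\qquad
\Gamma_i=\exp\Big[-(1-\eta)\frac{(\min(r_i,w')-2)_+^2}{d_i^2}\Big].
$$
In particular $f_i$ is bounded, decays exponentially outside the cloud, and has $\|f_i\|_1\le C_{\eta,S}L$.

Since $r_1+r_2\ge w'$,
$$
\Gamma_1^2\Gamma_2^2\le\exp\Big[-\frac{2(1-\eta)(w'-4)^2}{d_1^2+d_2^2}\Big]=\frac1\alpha .
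$$
We also have $|a_i\vartheta_i|\le C\Gamma_i$ and $a_1a_2=0$, so every term of $\psi_1\psi_2$ contains a factor $f_i$. Therefore $\alpha\int\rho_1\rho_2\le C_{\eta,S}L$.

In the other terms of Eq. (2) we may drop $f_i$ and replace powers of $|\vartheta_i|$ by their cell averages, at a cost $C_{\eta,S}L$. What remains is the pressure integrated over the channel:
$$
F\le\beta w'L\,P(S)+C_{\eta,S}L+o(L).\tag{13}
$$

The populations are restored by multiplying each $\rho_i$ by $1+O(w'/L)$. The first derivatives of $F$ in these factors are $O(L)$ and the second derivatives are $O(L^2)$. This adjustment therefore changes $F$ by $o(L)$.

**Shape of the wall:** It remains to solve problem (3). A minimizer exists by compactness. Inside the open disc its boundary consists of disjoint smooth curves, which are either closed or run out to the edge [12].

Let $\tau$ be the unit tangent, $\nu$ the outward normal and $\kappa$ the curvature, with $\nu'=\kappa\tau$ in arc length. The first variation gives
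$$
p\kappa-4z\cdot\nu=\lambda ,\tag{14}
$$
with the same multiplier $\lambda$ on every curve. For a normal displacement $\zeta$ of compact support, the second variation is
$$
Q(\zeta)=\int\big[p^2\zeta'^2-p\,(p\kappa^2+2\kappa\,z\cdot\nu+4)\,\zeta^2\big]ds .
$$
It must be nonnegative whenever $\int p\zeta\,ds=0$.

Since $p'=-2z\cdot\tau$ and $(z\cdot\nu)'=\kappa\,z\cdot\tau$, differentiating Eq. (14) gives $p\kappa'+3p'\kappa=0$. On each curve, therefore,
$$
\kappa=K/p^3
$$
for some constant $K$.

Suppose $K\ne0$. Then Eq. (14) reads $K/p^2=\lambda+4z\cdot\nu$, which keeps $p$ away from zero. The curve is thus closed and convex. There are two possibilities.

*It is a circle about the origin.* Then $\zeta=\cos\theta$, with $\theta$ the polar angle, is allowed. It gives $Q=-6p\int\zeta^2ds<0$, a contradiction.

*It is not such a circle.* By the four-vertex theorem $\kappa$ has at least four critical points, and hence so does $p$. The function $z\cdot\tau$ then has at least four zeros. It is the normal displacement produced by a rotation, so it is a nonzero solution of the Euler–Lagrange equation of $Q$.

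Restrict this function to two of its nodal arcs, and combine the two restrictions so that $\int p\zeta\,ds=0$. The result has $Q(\zeta)=0$ and is therefore a constrained minimizer of $Q$. It solves a regular second-order linear equation with a Lagrange multiplier. Because it vanishes on a third arc, the multiplier is zero and $\zeta\equiv0$. This is again a contradiction.

Hence $K=0$, and every curve is a chord. By Eq. (14) all chords have the same value of $z\cdot\nu$. It follows that $S$ or its complement is a union of disjoint equal caps.

The cap $\{\operatorname{Re}z>a\}$ has
$$
x=\frac8{3\pi}\int_a^1(1-t^2)^{3/2}dt,\qquad P=\frac{16}{15}(1-a^2)^{5/2}.\tag{15}
$$
These formulas give $dP/dx=2\pi a$, so $P$ is a strictly concave function of $x$ that vanishes at $x=0$. One cap is therefore strictly cheaper than several with the same total weight. The minimizers of problem (3) are exactly the caps (15) and their rotations.

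**Summary of Results:** Equation (13) shows that ground states have $F=O(L)$, so Eq. (11) applies to them. Now let $\alpha\to\infty$, and then $\varepsilon,\eta\to0$. The two bounds agree and force $P(S)\to I(x)$. By compactness, $S$ approaches the set of minimizers of problem (3). We have proved the following.

*Fix $d_1$, $d_2$ and $0<x<1$, and determine $a\in(-1,1)$ from Eq. (15). For every $\epsilon>0$ there is an $\alpha_0$ such that the following statements hold for each $\alpha\ge\alpha_0$.*

(a) *Energy. For all sufficiently large $L$, the minimum $\mathcal E_0$ over all lowest-Landau-level states satisfies*
$$
\Big|\mathcal E_0-\frac{2\pi}3\beta L^2-\frac{16}{15}\beta\,(1-a^2)^{5/2}\,wL\Big|\le\epsilon\,wL ,
$$
*with $w$ given by Eq. (1).*

(b) *Segregation. Ground states have $\int\rho_1\rho_2=O(L)$. Every sequence of ground states with $L\to\infty$ has a subsequence along which $\rho_1(Ly)\to p\,1_S$ and $\rho_2(Ly)\to p\,1_{S^c}$ weakly, for some subset $S$ of the unit disc with complement $S^c$.*

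(c) *Shape. Every such $S$ differs from a rotation of the cap $\{\operatorname{Re}y>a\}$ by a set of area at most $\epsilon$.*

For the symmetric mixture of Ref. [2] we have $x=1/2$ and $a=0$. As $\alpha\to\infty$ the cloud splits along a diameter, and the wall costs $\frac{16}{15}\beta Ld\sqrt{\ln\alpha}$ to leading order. Both species then break the rotational symmetry of the trap on the scale of the cloud.

It is instructive to compare this with the rectangular phase of Ref. [2]. For a large aspect ratio $t$, its energy factor is approximately $\sqrt t\,(1+2\alpha e^{-\pi t/4})$. The minimum lies at $t\simeq(4/\pi)\ln\alpha$, where the long side of the cell is $d\sqrt{\pi t}\simeq2w$. Each period of the stripes thus consists of two walls of the optimal width, with no bulk between them. The one-cell ansatz finds the correct wall but repeats it throughout the cloud, and its energy per area grows like $\sqrt{\ln\alpha}$. The true ground state needs a single wall, and its bulk energy is independent of $\alpha$.

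**Final Remarks:** Two features of the wall come from the quenched kinetic energy. First, its tension diverges with $\alpha$, since the overlap of two nonzero analytic wavefunctions can never be exactly zero. Second, its leading width does not depend on the density. The tension is then proportional to $p^2$, rather than to $p^{3/2}$ as in a gas at rest [9], and for this weight straight walls are optimal at every population ratio.

The result is asymptotic and concerns the two-dimensional mean-field model. We have not estimated $\alpha_0$, and we do not determine the ground state near $\alpha=1$. The term of order $L$ without the factor $\sqrt{\ln\alpha}$ also remains open. We expect it to depend on the orientation of each lattice relative to the wall.

**Appendix:** We prove Eqs. (6) and (7). Write $B(z,R)$ for the disc of radius $R$ about $z$.

*1. A long-wavelength Abrikosov inequality.* For this step choose units with $\pi d^2=1$. We use the following case of the theorem on sharp Gaussian minorants in Ref. [6], together with the Poisson identity stated there. *There is a real radial Schwartz function $f$ with $f(\xi)\le e^{-\pi|\xi|^2}$, $\hat f\ge0$ and $\hat f(0)-f(0)=\beta-1$.* We apply it as in Refs. [4,5].

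Let $T_\xi$ be the magnetic translations and let $A(\xi)=\langle\psi,T_\xi\psi\rangle$. Up to a quarter turn of the argument, $|\hat\rho|^2=e^{-\pi|\xi|^2}|A|^2$. The relations
$$
|\psi\rangle\langle\psi|=\int\overline{A(\xi)}\,T_\xi\,d\xi,\qquad T_\xi T_{\xi'}T_\xi^\dagger=e^{2\pi i\xi\wedge\xi'}T_{\xi'}
$$
show that $|A|^2$ is its own Fourier transform, again up to a quarter turn. Thus $\int(f-\hat f)|A|^2=0$, and
$$
\int\rho^2=\int\big[1+e^{\pi|\xi|^2}(\hat f-f)\big]\,|\hat\rho|^2\,d\xi .
$$
The bracket is smooth and nonnegative, and equals $\beta$ at the origin. Multiply it by a smooth radial cutoff between zero and one that equals one near the origin. We obtain a real even Schwartz kernel $k$ with
$$
\int\rho^2\ge\int\rho\,(k*\rho),\qquad\hat k\ge0,\qquad\int k=\beta .\tag{A1}
$$

Choose a Schwartz function $b\ge0$ of unit integral, positive on the closed unit disc, with $\hat b$ supported where $\hat k\ge\beta/2$. For any measurable $\sigma$ with $0\le\sigma\le1$, put
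$$
\mathcal R=\int(\rho-\sigma q)\,k*(\rho-\sigma q)\ge c\,\|b*(\rho-\sigma q)\|_2^2 .
$$
The mean value inequality for entire functions gives $\rho\le C\,b*\rho$, and Eq. (4) gives $b*q\le Cq$. Hence, for a suitable constant $C_0$,
$$
h\equiv(\rho/q-C_0)_+\qquad\text{satisfies}\qquad\Xi\equiv\int q^2h^2\le C\mathcal R .\tag{A2}
$$

*2. The logarithm near the occupied set.* Let $O=\{\rho\ge\varepsilon q\}$, and let $r(z)$ be the distance to $O$ (infinite if $O$ is empty). Put
$$
J=\lceil1/\varepsilon\rceil,\qquad R_j=3^j/\varepsilon\quad(0\le j\le J).
$$
Let $h_j(z)$ be the mean of $h$ over $B(z,9R_j)$. For large $L$ we have $\int q^2h_j^2\le C\Xi$.

Suppose $r(z)\le4R_j$, and choose $z_0\in O$ within $4R_j$ of $z$. By Eq. (5), the mean of $u$ over $B(z_0,5R_j)$ is at least $\ln\varepsilon-CR_j^2\ge-CR_j^2$. Since $u_+\le C_0+h$, it follows that
$$
\operatorname*{mean}_{B(z,R_j)}|u|\le C\big(R_j^2+h_j(z)\big)\qquad\text{if }r(z)\le4R_j .\tag{A3}
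$$
In particular, $|v|+|\Delta v|\le C_\varepsilon(1+h_J)$ wherever $r\le4R_J$.

Define the exceptional set
$$
X=\{r\le4R_J,\ v\le-\sqrt\ell\}.
$$
For large $\ell$ we have $h_J\ge c_\varepsilon\sqrt\ell$ on $X$, and therefore
$$
\int_X(1+|\Delta v|)\,q^2\le C_\varepsilon\,\Xi/\sqrt\ell\le\varepsilon\,\Xi .\tag{A4}
$$

*3. The tail pays the pressure.* Let $1-\sigma$ be the indicator of the $R_0/2$-neighborhood of $\{r\ge R_0\}$, mollified at radius $R_0/4$. Then $\sigma=1$ on $O$, $\sigma=0$ where $r\ge R_0$, and $|\nabla\sigma|\le C\varepsilon$. Put
$$
Z=\int_V(1-\sigma)\,q^2,\qquad Y=\{\nabla\sigma\ne0\}.
$$
Each $z\in Y$ lies within $3R_0/4$ of a point $z'$ with $r(z')=R_0$. On $B(z',R_0/4)$ we have $\sigma=0$ and $r\le2R_0$, so this disc lies in $V\cup X$. Averaging over $z$ gives
$$
|Y|\le C(Z+|X|).
$$

Let $e=\beta\sigma q-k*(\sigma q)$. Then $|e|\le W*|\nabla(\sigma q)|$ for an integrable kernel $W\ge0$ with all moments finite. By Eq. (4),
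$$
\int q|e|\le C\varepsilon|Y|+CL,\qquad\|e\|_2\le C\varepsilon|Y|^{1/2}+C .
$$
Expand the quadratic form in Eq. (A1) about $\sigma q$. This gives
$$
G\ge\mathcal R+\beta\int\big[2q\rho(\sigma-1_V)+q^2(1_V-\sigma^2)\big]-\int(2\rho-\sigma q)\,e .
$$
Since $\rho\le q(C_0+h)$, the last integral is at most $C\varepsilon(|Y|+\Xi)+CL$ for large $L$.

Wherever $\sigma<1$ we have $\rho<\varepsilon q$. Wherever $\sigma>0$ outside $V$ we are in $X$. The middle term is therefore at least $\beta(1-2\varepsilon)Z-\beta|X|$. Using Eqs. (A2) and (A4), we conclude that for small $\varepsilon$,
$$
G+CL\ge\tfrac12\mathcal R+(1-C\varepsilon)\beta Z .\tag{A5}
$$

Outside $X$, we have $m=1$ wherever $\sigma>0$, and always $m\le1_V$. Thus $\int q^2|m-\sigma|$ and $\int q^2m(1-m)$ are both at most $Z+|X|$. Together with Eq. (A5), this proves Eq. (7).

*4. The tail cannot be thin.* Define
$$
\Phi(v)=1-\sqrt{1-m},\qquad\Lambda(v)=\int_{-\ell}^v\Phi .
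$$
The function $\Phi$ increases from $0$ at $v=-\ell$ to $1$ at $v=-\sqrt\ell$. Two integrations by parts give
$$
\int\Phi'(v)|\nabla v|^2q^2=\int\Phi(v)(-\Delta v)\,q^2+\int\Lambda(v)\,\Delta q^2 .\tag{A6}
$$
There are no terms at infinity. Indeed $q^2$ decays like $|z|^{-12}$, while the means of $|u|$ over large discs grow at most quadratically, by the argument leading to Eq. (A3). The integrable singularity of $\Phi'$ is handled by monotone approximation.

We need to remove the bulk from the right side of Eq. (A6). The $J$ disjoint zones
$$
Y_j=\{R_j<r<3R_j\},\qquad0\le j<J,
$$
all lie in $\{\sigma=0\}\cap(V\cup X)$. One of them therefore has $|Y_j|\le\varepsilon(Z+|X|)$. For this $j$, let $\chi$ be the indicator of $\{r\le2R_j\}$, mollified at radius $R_j/2$.

Outside $X$ we have $0\le\Phi-\chi\le\Phi(1-\sigma)$. By Eqs. (5) and (A4), for large $L$,
$$
\int(\Phi-\chi)(-\Delta v)\,q^2\le\frac{4(1+\varepsilon)}{d^2}\int\Phi(1-\sigma)\,q^2+C\varepsilon\,\Xi .\tag{A7}
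$$

The remaining part is $\int\chi(-\Delta v)q^2=-\int v\,\Delta(\chi q^2)$. The terms in which a derivative falls on $\chi$ are bounded by
$$
\frac C{R_j^2}\int_{\{3R_j/2\le r\le5R_j/2\}}|v|\,q^2
\le\frac C{R_j^2}\int_{Y_j}(R_j^2+h_j)\,q^2
\le C|Y_j|+\frac{C\,\Xi}{R_j^4}
\le C\varepsilon(Z+\Xi).\tag{A8}
$$
For the first inequality we averaged over discs of radius $R_j/4$ and used Eq. (A3). For the second we used $h_j\le R_j^2+h_j^2/R_j^2$.

The terms containing $\Delta q^2$ are small by Eq. (4). Since $\chi|v|+\Lambda(v)\le C_{\varepsilon,\ell}(1+h_J^2)$, for large $L$ we have
$$
\int\big(\chi|v|+\Lambda(v)\big)|\Delta q^2|\le C_{\varepsilon,\ell}\,(1+\Xi/s^2)\le L+\varepsilon\,\Xi .\tag{A9}
$$

Insert Eqs. (A7)–(A9) into Eq. (A6), multiply by $d^2/4$, and add
$$
\int_V(1-\Phi)\,q^2\le\int_V(1-\Phi)(1-\sigma)\,q^2+|X| .
$$
The result is
$$
\int_V\Big[(1-\Phi)+\frac{d^2}4\Phi'|\nabla v|^2\Big]q^2\le(1+C\varepsilon)Z+C\varepsilon\,\Xi+CL .\tag{A10}
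$$

Where $0<m<1$, our choice of $\Phi$ gives $(1-\Phi)\Phi'=1/[2(\ell-\sqrt\ell)]$. We now use the arithmetic–geometric mean inequality, as in the Modica–Mortola bound for diffuse interfaces [13]. The integrand in brackets is at least
$$
d\sqrt{(1-\Phi)\Phi'}\;|\nabla v|=d\sqrt{(\ell-\sqrt\ell)/2}\;|\nabla m| .
$$
Combining this with Eqs. (A10), (A2) and (A5), and taking $\ell\ge\varepsilon^{-2}$, proves Eq. (6). ∎

---

[1] V. Schweikhard, I. Coddington, P. Engels, S. Tung, and E. A. Cornell, Phys. Rev. Lett. **93**, 210403 (2004).

[2] E. J. Mueller and T.-L. Ho, Phys. Rev. Lett. **88**, 180403 (2002).

[3] S. Luo and J. Wei, arXiv:2004.13882; *A Complete Proof of Mueller–Ho Conjecture*, arXiv:2610.12203.

[4] G. Di Fratta and V. V. Slastikov, *The Triangular Abrikosov Constant and the Thomas–Fermi Γ-Limit of Rotating Bose–Einstein Condensates*, arXiv:2611.17543.

[5] Q. Cheng, *The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability*, arXiv:2612.12459.

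[6] OpenAI, *An atomic certificate for triangular-lattice universal optimality*, preprint (2026), github.com/openai/math.

[7] K. Kasamatsu, M. Tsubota, and M. Ueda, Phys. Rev. Lett. **91**, 150406 (2003).

[8] S. K. Adhikari, arXiv:1811.06816.

[9] A. Aftalion and J. Royo-Letelier, Calc. Var. Partial Differential Equations **52**, 165 (2015); M. Goldman and J. Royo-Letelier, ESAIM Control Optim. Calc. Var. **21**, 603 (2015).

[10] L. Hörmander, Acta Math. **113**, 89 (1965).

[11] M. Christ, J. Geom. Anal. **1**, 193 (1991).

[12] F. Morgan, Trans. Amer. Math. Soc. **355**, 5041 (2003).

[13] L. Modica, Arch. Rational Mech. Anal. **98**, 123 (1987).
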